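# The continuous spectrum and the spectral gap of Dirac operators on symmetric spaces of noncompact type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goette and Semmelmann determined the point spectrum of the Dirac operator on a symmetric space of noncompact type. We determine its whole spectrum, in every rank. For the Dirac operator twisted by any irreducible homogeneous bundle, we give closed formulas for the continuous spectrum and for the smallest positive point of the spectrum, and we identify the eigenspace at that point. The main tool is a variational formula for the continuous spectrum of the Casimir operator on an arbitrary homogeneous vector bundle.

## 1. Introduction

### Setting

Let $X=G/K$ be a Riemannian symmetric space of noncompact type. Here $G$ is connected and semisimple, with finite centre and no compact factors. Let $\theta$ be the Cartan involution and $\mathfrak g=\mathfrak k\oplus\mathfrak p$ the Cartan decomposition. The metric extends to an invariant bilinear form $\langle\,,\rangle$ on $\mathfrak g_{\mathbb C}$, positive definite on $\mathfrak p$ and on $i\mathfrak k$. We use it to regard weights as elements of $i\mathfrak k$.

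Fix a maximal abelian subalgebra $\mathfrak t\subset\mathfrak k$ and a system of positive roots of $\mathfrak k$, with half-sum $\rho_{\mathfrak k}$. Let $W_K$ be the Weyl group of $K$. Write $|\rho|$ for the length of a half-sum of positive roots of $\mathfrak g_{\mathbb C}$.

If $\operatorname{rk}G=\operatorname{rk}K$, let $R_n$ be the set of noncompact roots of $(\mathfrak g,\mathfrak t)$. For regular $\Lambda\in i\mathfrak t$, let $\Psi(\Lambda)$ be the set of roots positive on $\Lambda$, and put $\Psi_n(\Lambda)=\Psi(\Lambda)\cap R_n$. The discrete series representation with Harish-Chandra parameter $\Lambda$ is denoted $\pi_\Lambda$.

Passing to a double cover if necessary, we assume that $K$ acts on the spin module $S$ of $\mathfrak p$. Let $V_\lambda$ be an irreducible representation of $K$ with highest weight $\lambda-\rho_{\mathfrak k}$. Let $D_\lambda$ be the self-adjoint Dirac operator on $G\times_K(S\otimes V_\lambda)$. The untwisted operator is $D=D_{\rho_{\mathfrak k}}$.

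For a finite-dimensional unitary representation $E\ne0$ of $K$, let $\Delta_E=-\Omega$ be minus the Casimir operator, acting on $L^2$-sections of $G\times_KE$.

### Earlier work

* Goette and Semmelmann [GS] proved that $D$ has an eigenvalue if and only if every irreducible factor of $X$ is $X_{p,q}=SU(p,q)/S(U(p)\times U(q))$ with $p+q$ odd. The only eigenvalue is then $0$.
* In rank one the continuous spectrum of $D$ is known, by Bunke [Bu] and Camporesi–Pedon [CP]. It is $\mathbb R$, except on $\mathbb CH^n$ with $n$ even, where it is $\{|x|\ge\frac12\}$.
* The kernel of $D_\lambda$ is known from Parthasarathy [P] and Atiyah–Schmid [AS]. Galina and Vargas [GV] computed the eigenvalues of $D_\lambda$ for $SU(n,1)$ and $Spin(2n,1)$, for sufficiently regular twists. That $0\in\operatorname{Spec}D_\lambda$ follows from the Connes–Kasparov isomorphism; see [CHST].
* The bottom of the *whole* spectrum of $\Delta_E$ is given by Vogan's theory of minimal $K$-types [V], [Ca]. Shen, Song and Tang [SST] recover it, with the leading large-time heat asymptotics, in every rank. When the bottom is an eigenvalue, their Theorem 0.1 has an exponentially small error of unspecified rate.
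* For differential forms, Borel [Bo], Lohoué–Mehdi [LM] and Olbrich [O] determined when there is a gap at $0$. For its size in rank one, see [CaP].

### Results

The first theorem extends the main theorem of [GS] to the whole spectrum, and that of [CP] to all ranks.

**Theorem A.** *Suppose $X=\prod_jX_{p_j,q_j}$ with every $p_j+q_j$ odd, and let $s_j$ be the scalar curvature of the $j$-th factor. Then*
$$\operatorname{Spec}D=(-\infty,-c]\cup\{0\}\cup[c,\infty),\qquad c=\frac14\min_j\sqrt{\frac{|s_j|}{p_jq_j(p_j+q_j)}},$$
*and the spectrum is purely absolutely continuous away from $0$. For every other $X$, the spectrum of $D$ is $\mathbb R$ and is purely absolutely continuous.*

For a general twist, define
$$c(\lambda)=\begin{cases}\displaystyle\min_{\beta\in R_n}|\langle\lambda,\beta\rangle|/|\beta|&\text{if }\operatorname{rk}G=\operatorname{rk}K,\\ 0&\text{otherwise.}\end{cases}$$
Since $\lambda$ is always $\mathfrak k$-regular, $c(\lambda)>0$ means that the ranks are equal and $\lambda$ is regular. In that case let $\Pi_n$ be the set of noncompact simple roots of $\Psi(\lambda)$. For $\beta\in\Psi_n(\lambda)$ put
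$$n_\beta=\frac{2\langle\lambda,\beta\rangle}{|\beta|^2},\qquad f(\beta)=\begin{cases}|\beta|^2n_\beta^2/4&\text{if }n_\beta\le2,\\ |\beta|^2(n_\beta-1)&\text{if }n_\beta\ge2,\end{cases}$$
and set $\gamma(\lambda)=\min_{\beta\in\Pi_n}\sqrt{f(\beta)}$.

**Theorem B.**

(a) *For every $X$ and $\lambda$, the operator $D_\lambda$ has no singular continuous spectrum, and*
$$\operatorname{Spec}_{ac}D_\lambda=\{x\in\mathbb R:|x|\ge c(\lambda)\}.$$

(b) *If $c(\lambda)>0$, the smallest positive element of $\operatorname{Spec}D_\lambda$ is $\gamma=\gamma(\lambda)$, and*
$$\ker(D_\lambda-\gamma)\cong\ker(D_\lambda+\gamma)\cong\bigoplus_{\beta\in\Pi_n,\ n_\beta>2,\ f(\beta)=\gamma^2}\pi_{\lambda-\beta}.$$
*In particular, there is a nonzero eigenvalue outside the continuous spectrum if and only if $\gamma(\lambda)<c(\lambda)$.*

(c) *Suppose that $c(\lambda)>0$ and that $|\langle\lambda,\alpha\rangle|/|\alpha|\ge c(\lambda)$ for all compact roots $\alpha$. Then*
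$$\operatorname{Spec}D_\lambda^2=\{|\lambda|^2-|\lambda-\sigma|^2\}_\sigma\ \cup\ [c(\lambda)^2,\infty),$$
*where $\sigma$ runs over the nonnegative integer combinations of $\Psi_n(\lambda)$ for which $\lambda-\sigma$ is strictly $\Psi(\lambda)$-dominant.*

Part (a) follows from a formula valid for all homogeneous bundles. An element $Y\in i\mathfrak k$ acts on $E$ by a Hermitian operator; let $h_E(Y)$ be its largest eigenvalue. Let $r_{\mathfrak k}(Y)$ and $r_{\mathfrak p}(Y)$ be half the sum of the positive eigenvalues of $\operatorname{ad}Y$ on $\mathfrak k_{\mathbb C}$ and on $\mathfrak p_{\mathbb C}$. Define
$$\varphi_E=h_E+r_{\mathfrak k}-r_{\mathfrak p},\qquad F_E(Y)=|\rho|^2+|Y|^2-2\varphi_E(Y).$$
Let $\mathfrak p^Y$ be the centralizer of $Y$ in $\mathfrak p$, and put
$$\mathcal C=\{Y\in i\mathfrak k:\mathfrak p^Y\ne0\}.$$

**Theorem C.** *For every $X$ and $E$,*
$$\operatorname{Spec}_{ac}\Delta_E=\Big[\min_{\mathcal C}F_E,\ \infty\Big),\qquad \min\operatorname{Spec}\Delta_E=\min_{i\mathfrak k}F_E.$$

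Both $F_E$ and $\mathcal C$ are $K$-invariant, and $\varphi_E$ is piecewise linear on $i\mathfrak t$. The weights of $\mathfrak t$ on $\mathfrak p_{\mathbb C}$ show that
$$\mathcal C\cap i\mathfrak t=\begin{cases}\bigcup_{\beta\in R_n}\beta^\perp&\text{if }\operatorname{rk}G=\operatorname{rk}K,\\ i\mathfrak t&\text{otherwise.}\end{cases}\tag{1}$$
So the formula is a finite quadratic minimization, and it requires no branching laws.

**What is new.** To my knowledge, the first formula of Theorem C, Theorem B for $c(\lambda)>0$, and the value of the gap in Theorem A are new for general spaces of higher rank. They locate the continuous spectrum when eigenvalues lie below it. Section 7 deduces the optimal error rate in [SST] and the exact gap of the Hodge Laplacian in the middle degree.

The second formula of Theorem C reformulates the known result above. The cases with $c(\lambda)=0$ can also be extracted from the cited work. We include them because the same proof gives them. The eigenvalues not covered by Theorem B(b),(c) are given by the finite alternating sum (7) below, which is a direct consequence of Blattner's formula.

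The function $F_E/2$ is the exponential decay rate of the integrand in Bismut's heat trace formula, as used in [SST]. Describing Vogan's parameter by a minimization goes back to Carmona [Ca].

## 2. Results used

Parabolic subgroups are written $P=MAN$ with $\mathfrak a\subset\mathfrak p$, and $P=G$ is allowed. We write $K_M=K\cap M$ and $\mathfrak m=\mathfrak k_M\oplus\mathfrak p_M$. The group $M$ has finitely many components, each meeting $K_M$. A superscript $0$ denotes the identity component.

**Discrete series** ([AS]; [K, Theorems 9.20 and 12.21]; [W, Chapters 6 and 8]). The group $M^0$ has discrete series if and only if $\mathfrak m$ has a Cartan subalgebra $\mathfrak t_M\subset\mathfrak k_M$. For $\mathfrak m$-regular $\Lambda\in i\mathfrak t_M$, let $\rho_c(\Lambda)$ and $\rho_n(\Lambda)$ be the half-sums of the compact and noncompact roots of $\mathfrak m$ positive on $\Lambda$. The discrete series consists of the $\pi_\Lambda$ for which
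$$\kappa(\Lambda)=\Lambda+\rho_n(\Lambda)-\rho_c(\Lambda)$$
is a weight of the torus $\exp\mathfrak t_M$. The parameter $\Lambda$ is unique up to the Weyl group of $K_M^0$.

The representation $\pi_\Lambda$ contains the $K_M^0$-type of highest weight $\kappa(\Lambda)$, called its lowest type. Every $K_M^0$-type of $\pi_\Lambda$ has highest weight $\kappa(\Lambda)$ plus a sum of roots positive on $\Lambda$. Highest weights here refer to the order defined by $\Lambda$.

**Plancherel theorem** ([HC]; [W, Chapter 13]; see also [O, §2]). The space $L^2(G\times_KE)$ is a direct sum of direct integrals over $\nu\in\mathfrak a^*$ of
$$\operatorname{Ind}_P^G(\xi\otimes e^{i\nu})\otimes\operatorname{Hom}_{K_M}(\xi,E).$$
Here $\xi$ is in the discrete series of $M$, and the triples $(MA,\xi,\nu)$ are taken up to conjugacy. Only finitely many classes of pairs $(MA,\xi)$ contribute. The density in $\nu$ is real analytic and not identically zero. If $\xi|_{M^0}$ contains $\pi_\Lambda$, then $\Delta_E$ acts on the integrand by
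$$|\rho|^2-|\Lambda|^2+|\nu|^2.\tag{2}$$

**Parthasarathy's formula** ([P]; [BW, Chapter II, §6]). With no assumption on the ranks,
$$D_\lambda^2=\Delta_{S\otimes V_\lambda}+|\lambda|^2-|\rho|^2.\tag{3}$$

**Blattner's formula** ([HS]; [W, §6.5]). For $\nu-\rho_{\mathfrak k}$ in the weight lattice of $K$, put $[\nu]=\operatorname{sgn}(w)V_{w\nu}$ if $w\in W_K$ makes $w\nu$ strictly dominant. Put $[\nu]=0$ if there is no such $w$. For a $\mathfrak k$-dominant Harish-Chandra parameter $\Lambda$ of $G$,
$$\pi_\Lambda|_K=\sum_\sigma P_\Lambda(\sigma)\,[\Lambda+\rho_n(\Lambda)+\sigma],\qquad \sum_\sigma P_\Lambda(\sigma)e^\sigma=\prod_{\beta\in\Psi_n(\Lambda)}\frac1{1-e^\beta}.\tag{4}$$

## 3. Proof of Theorem C

An **$E$-datum** is a triple $(P,\mathfrak t_M,\Lambda)$, where $\Lambda\in i\mathfrak t_M$ is the parameter of a discrete series representation of $M^0$ with $\operatorname{Hom}_{K_M^0}(\pi_\Lambda,E)\neq0$.

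**Lemma 1.** *The operator $\Delta_E$ has no singular continuous spectrum. Its eigenvalues are the numbers $|\rho|^2-|\Lambda|^2$ for the $E$-data with $P=G$. Its absolutely continuous spectrum is the union of the half-lines $[|\rho|^2-|\Lambda|^2,\infty)$ for the $E$-data with $P\ne G$.*

*Proof.* If $\mathfrak a\ne0$, the Plancherel density is positive almost everywhere. By (2), the corresponding summand, if nonzero, has purely absolutely continuous spectrum $[|\rho|^2-|\Lambda|^2,\infty)$. It remains to pass between $M$ and $M^0$.

A discrete series representation $\xi$ of $M$ restricts to a finite sum of $K_M$-conjugate discrete series representations of $M^0$. If $\operatorname{Hom}_{K_M}(\xi,E)\neq0$, one of these gives an $E$-datum.

Conversely, take an $E$-datum. The representation $\operatorname{Ind}_{M^0}^M\pi_\Lambda$ is a finite sum of discrete series representations of $M$, each containing $\pi_\Lambda$. Its restriction to $K_M$ is $\operatorname{Ind}_{K_M^0}^{K_M}\pi_\Lambda$. By Frobenius reciprocity, some summand $\xi$ has $\operatorname{Hom}_{K_M}(\xi,E)\ne0$. ∎

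The next lemma shows that $\varphi_E$ is unchanged on passing from $G$ to $M$. The underlying cancellation is familiar from the theory of minimal $K$-types.

**Lemma 2.** *For $Y\in i\mathfrak k_M$ we have $\varphi_E(Y)=h_E(Y)+r_{\mathfrak k_M}(Y)-r_{\mathfrak p_M}(Y)$.*

*Proof.* Take orthogonal decompositions $\mathfrak k=\mathfrak k_M\oplus\mathfrak k'$ and $\mathfrak p=\mathfrak p_M\oplus\mathfrak a\oplus\mathfrak p'$. Choose $H\in\mathfrak a$ with centralizer $\mathfrak m\oplus\mathfrak a$. Then $\operatorname{ad}H$ is invertible on $\mathfrak k'\oplus\mathfrak p'$, exchanges the two summands, and commutes with $\operatorname{ad}Y$. So $\operatorname{ad}Y$ has the same eigenvalues on $\mathfrak k'_{\mathbb C}$ and $\mathfrak p'_{\mathbb C}$. It vanishes on $\mathfrak a$. ∎

For the lower bound we pair a $K$-type with the Harish-Chandra parameter, as [GS] do for $P=G$ and $E=S$.

**Lemma 3.** *Every $E$-datum satisfies $F_E(\Lambda)\le|\rho|^2-|\Lambda|^2$. If $P\ne G$, then $\Lambda\in\mathcal C$.*

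*Proof.* Let $\kappa'$ be the highest weight of a $K_M^0$-type common to $\pi_\Lambda$ and $E$. Then
$$h_E(\Lambda)\ge\langle\kappa',\Lambda\rangle\ge\langle\kappa(\Lambda),\Lambda\rangle=|\Lambda|^2+r_{\mathfrak p_M}(\Lambda)-r_{\mathfrak k_M}(\Lambda).$$
By Lemma 2, $\varphi_E(\Lambda)\ge|\Lambda|^2$, which is the first assertion. The second holds because $\mathfrak a\subset\mathfrak p^\Lambda$. ∎

The function $F_E$ is continuous and tends to $+\infty$ at infinity. The set $\mathcal C$ is closed and contains $0$. So both minima in Theorem C are attained. The key point is that a minimizer is automatically a regular integral parameter for a suitable $M$.

**Lemma 4.** *Let $\Lambda$ minimize $F_E$ either on $\mathcal C$ or on $i\mathfrak k$. Then there is an $E$-datum $(P,\mathfrak t_M,\Lambda)$ such that $\mathfrak a$ is maximal abelian in $\mathfrak p^\Lambda$, the lowest type of $\pi_\Lambda$ occurs in $E$, and*
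$$F_E(\Lambda)=|\rho|^2-|\Lambda|^2.$$

*Proof. Step 1: the parabolic subgroup.* Choose a maximal abelian subspace $\mathfrak a\subset\mathfrak p^\Lambda$, and let $\mathfrak l$ be its centralizer in $\mathfrak g$. Then $\mathfrak l$ is the centralizer of a generic element of $\mathfrak a$, so it is the $\theta$-stable Levi subalgebra of a parabolic subgroup $P$. We have $i\Lambda\in\mathfrak l$, and maximality gives
$$\mathfrak l\cap\mathfrak p^\Lambda=\mathfrak a.$$
Any element of $\mathfrak p$ in the centre of $\mathfrak l$ commutes with $\Lambda$, so it lies in $\mathfrak a$. Thus $\mathfrak a$ is the split component of $P$.

Write $\mathfrak l=\mathfrak m\oplus\mathfrak a$. Then $i\Lambda\in\mathfrak k_M$, and $\Lambda$ has zero centralizer in $\mathfrak p_M$. Choose a maximal abelian $\mathfrak t_M\subset\mathfrak k_M$ containing $i\Lambda$. It follows that $\mathfrak t_M$ is a Cartan subalgebra of $\mathfrak m$, and that no noncompact root of $\mathfrak m$ vanishes on $\Lambda$. Let $\rho_n$ be the half-sum of those positive on $\Lambda$.

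In both cases of the lemma, $\Lambda$ minimizes $F_E$ on $i\mathfrak t_M$. Indeed, if $\Lambda\in\mathcal C$, then $\mathfrak a\ne0$ and hence $i\mathfrak t_M\subset\mathcal C$.

*Step 2: integrality.* Choose a positive system for $(\mathfrak k_M,\mathfrak t_M)$ making $\Lambda$ weakly dominant, with half-sum $\rho_c$. On an irreducible $K_M^0$-module, the largest eigenvalue of $\Lambda$ is attained at the highest weight. So some $K_M^0$-type of $E$ has a highest weight $\kappa$ with $\langle\kappa,\Lambda\rangle=h_E(\Lambda)$.

For $Y\in i\mathfrak t_M$ near $\Lambda$,
$$h_E(Y)\ge\langle\kappa,Y\rangle,\qquad r_{\mathfrak k_M}(Y)\ge\langle\rho_c,Y\rangle,\qquad r_{\mathfrak p_M}(Y)=\langle\rho_n,Y\rangle,$$
with equality throughout at $Y=\Lambda$. By Lemma 2,
$$F_E(\Lambda)\le F_E(Y)\le|\rho|^2+|Y|^2-2\langle\kappa+\rho_c-\rho_n,Y\rangle,$$
again with equality at $Y=\Lambda$. The quadratic function on the right therefore has a local minimum at $\Lambda$. Hence
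$$\Lambda=\kappa+\rho_c-\rho_n,\qquad F_E(\Lambda)=|\rho|^2-|\Lambda|^2.\tag{5}$$

*Step 3: regularity.* Suppose a compact root of $\mathfrak m$ vanishes on $\Lambda$. Then $\Lambda$ is weakly dominant for a second positive system, with half-sum $\rho_c'\ne\rho_c$. The inequalities of Step 2 also hold with $\rho_c'$ and the same weight $\kappa$. They give $\Lambda=\kappa+\rho_c'-\rho_n$, contradicting (5).

So $\Lambda$ is $\mathfrak m$-regular, and $\kappa(\Lambda)=\kappa$ is a weight of $\exp\mathfrak t_M$. Therefore $\pi_\Lambda$ exists and its lowest type occurs in $E$. ∎

Lemmas 1 and 3 bound the spectrum below by $\min_{i\mathfrak k}F_E$, and the absolutely continuous spectrum below by $\min_{\mathcal C}F_E$. Lemma 4 provides data attaining these bounds, with $P\ne G$ in the second case. By Lemma 1, this proves Theorem C. ∎

## 4. Proof of Theorem B(a)

Let $E=S\otimes V_\lambda$. If the nonzero eigenvalues of $\operatorname{ad}Y$ on $\mathfrak p_{\mathbb C}$ are $\pm y_j$, the eigenvalues of $Y$ on $S$ are $\frac12\sum\pm y_j$. Hence $h_S=r_{\mathfrak p}$. For $\mathfrak k$-dominant $Y\in i\mathfrak t$ we get
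$$\varphi_E(Y)=h_{V_\lambda}(Y)+r_{\mathfrak k}(Y)=\langle\lambda,Y\rangle,$$
and so
$$F_E(Y)+|\lambda|^2-|\rho|^2=|Y-\lambda|^2.$$

By Theorem C and (3), the absolutely continuous spectrum of $D_\lambda^2$ starts at the minimum of $|Y-\lambda|^2$ over the dominant $Y\in\mathcal C\cap i\mathfrak t$. The dominance condition can be dropped, because $\mathcal C\cap i\mathfrak t$ is $W_K$-stable and the dominant point of a $W_K$-orbit is the one nearest to $\lambda$. By (1),
$$\operatorname{Spec}_{ac}D_\lambda^2=[c(\lambda)^2,\infty).\tag{6}$$

View sections as $K$-equivariant functions $u:G\to E$. The map $u\mapsto u\circ\theta$ is unitary. It anticommutes with $D_\lambda$, since $\theta$ fixes $K$ pointwise and acts by $-1$ on $\mathfrak p$. Thus $D_\lambda$ is unitarily equivalent to $-D_\lambda$, in odd dimensions as well as even.

Images and preimages under $x\mapsto x^2$ preserve Lebesgue null sets and countable sets. So $D_\lambda$ and $D_\lambda^2$ have the same absolutely continuous subspace and the same pure point subspace. Part (a) now follows from (6) and Lemma 1. ∎

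## 5. Proof of Theorem B(b),(c)

If $\operatorname{rk}G>\operatorname{rk}K$, there are no eigenvalues. In this section we assume that the ranks are equal.

### Multiplicities

For regular $\Lambda$ define $Q_\Lambda$ by
$$\sum_\sigma Q_\Lambda(\sigma)e^\sigma=\prod_{\beta\in\Psi_n(\Lambda)}\frac{1+e^\beta}{1-e^\beta}.$$
Then $Q_\Lambda$ is positive on the set $\mathbb N\Psi_n(\Lambda)$ of nonnegative integer combinations of $\Psi_n(\Lambda)$, and zero elsewhere.

The module $S$ is self-dual, with character $e^{-\rho_n(\Lambda)}\prod_{\beta\in\Psi_n(\Lambda)}(1+e^\beta)$. Weyl's character formula gives $[\nu]\otimes S=\sum_\eta[\nu+\eta]$, summed over the weights of $S$ with multiplicity. For a $\mathfrak k$-dominant Harish-Chandra parameter $\Lambda$, formula (4) therefore gives
$$\pi_\Lambda|_K\otimes S=\sum_\sigma Q_\Lambda(\sigma)[\Lambda+\sigma].$$
So the multiplicity of $\pi_\Lambda$ in $L^2(G\times_K(S\otimes V_\lambda))$ is
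$$m(\Lambda)=\sum_{w\in W_K}\operatorname{sgn}(w)\,Q_\Lambda(w\lambda-\Lambda)=\sum_{w\in W_K}\operatorname{sgn}(w)\,Q_{w\Lambda}(\lambda-w\Lambda).\tag{7}$$
By (2) and (3), $D_\lambda^2$ acts on these copies of $\pi_\Lambda$ by $|\lambda|^2-|\Lambda|^2$.

Call a regular $\Lambda$, not necessarily $\mathfrak k$-dominant, a **candidate** if $\sigma=\lambda-\Lambda$ lies in $\mathbb N\Psi_n(\Lambda)$. A candidate is a Harish-Chandra parameter, because $\kappa(\Lambda)$ differs from a weight of $S\otimes V_\lambda$ by a sum of roots. By (7), every discrete series representation that occurs has a candidate among its parameters. For a candidate,
$$|\lambda|^2-|\Lambda|^2=2\langle\Lambda,\sigma\rangle+|\sigma|^2\ge|\sigma|^2.\tag{8}$$
In particular we recover the known description of the kernel:
$$\ker D_\lambda\cong\pi_\lambda\ \text{ if }c(\lambda)>0,\qquad \ker D_\lambda=0\ \text{ if }c(\lambda)=0.\tag{9}$$

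### Two inequalities

From now on $c(\lambda)>0$. For $\beta\in\Psi_n(\lambda)$ put
$$q_\beta(t)=2t\langle\lambda,\beta\rangle-t^2|\beta|^2,\qquad d(\beta)=\langle\lambda,\beta\rangle^2/|\beta|^2.$$
Then
$$d(\beta)=\max_{t>0}q_\beta(t),\qquad f(\beta)=\max_{0<t\le1}q_\beta(t).$$

**Lemma 5.** *If $\beta\in\Psi_n(\lambda)$ is not simple, there is $\alpha\in\Pi_n$ with $d(\alpha)<d(\beta)$ and $f(\alpha)<f(\beta)$. Consequently $c(\lambda)^2=\min_{\Pi_n}d$ and $\gamma(\lambda)\le c(\lambda)$.*

*Proof.* Expand $\beta$ in simple roots. Since $\beta$ is noncompact, some $\alpha\in\Pi_n$ has a coefficient $k\ge1$. Since $\beta$ is not simple, another simple root occurs too. Hence $\langle\lambda,\beta\rangle>k\langle\lambda,\alpha\rangle$.

The coefficient of the coroot $\alpha^\vee$ in $\beta^\vee$ is $k|\alpha|^2/|\beta|^2$. It is a positive integer, so $|\beta|^2\le k|\alpha|^2$. Thus $q_\beta(t)>k\,q_\alpha(t)$ for all $t>0$. Both maxima of $q_\alpha$ are positive and attained, so the strict inequalities follow. The last assertion uses $f\le d$. ∎

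**Lemma 6.** *Every candidate $\Lambda\ne\lambda$ satisfies $|\lambda|^2-|\Lambda|^2\ge\gamma(\lambda)^2$. Equality forces $\Lambda=\lambda-\beta$ with $\beta\in\Pi_n$, $n_\beta>2$ and $f(\beta)=\gamma(\lambda)^2$.*

*Proof.* Write $\sigma=\lambda-\Lambda$ as a sum of roots in $\Psi_n(\Lambda)$. Since $|\sigma|^2>0$, one summand $\beta$ has $\langle\sigma,\beta\rangle>0$. Then $k=2\langle\sigma,\beta\rangle/|\beta|^2$ is a positive integer. As $\langle\Lambda,\beta\rangle>0$, we have $\beta\in\Psi_n(\lambda)$ and $n_\beta>k$.

Put $\sigma'=\sigma-\beta\in\mathbb N\Psi_n(\Lambda)$. Since $\lambda-\beta=\Lambda+\sigma'$,
$$|\lambda|^2-|\Lambda|^2=|\beta|^2(n_\beta-1)+2\langle\Lambda,\sigma'\rangle+|\sigma'|^2\ \ge\ |\beta|^2(n_\beta-1)+|\sigma'|^2.$$

If $n_\beta\ge2$, this is at least $f(\beta)$. Equality requires $\sigma'=0$, and then $n_\beta>k=2$.

If $n_\beta<2$, then $k=1$ and $1<n_\beta<2$. So $\langle\sigma',\beta\rangle=-|\beta|^2/2$, and the Cauchy–Schwarz inequality gives $|\sigma'|^2\ge|\beta|^2/4$. Therefore
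$$|\lambda|^2-|\Lambda|^2\ge|\beta|^2\big(n_\beta-\tfrac34\big)>\tfrac14|\beta|^2n_\beta^2=f(\beta),$$
because $(n_\beta-1)(n_\beta-3)<0$.

Finally, Lemma 5 gives $f(\beta)\ge\gamma(\lambda)^2$, strictly unless $\beta$ is simple. ∎

### Proof of (b)

By (6) and Lemmas 5 and 6, every nonzero point of $\operatorname{Spec}D_\lambda^2$ is at least $\gamma^2$.

Let $\beta\in\Pi_n$ with $n_\beta>2$, and put $\Lambda=\lambda-\beta$. Then $\langle\Lambda,\beta\rangle>0$, and $\langle\Lambda,\alpha\rangle\ge\langle\lambda,\alpha\rangle>0$ for every other simple root $\alpha$. So $\Psi(\Lambda)=\Psi(\lambda)$, and $\Lambda$ is a candidate.

For $w\ne1$ in $W_K$, the vector $\lambda-w\lambda$ is a nonempty sum of positive compact roots. A simple root has only the trivial expression as a sum of positive roots. Hence
$$w\lambda-\Lambda=\beta-(\lambda-w\lambda)\notin\mathbb N\Psi_n(\lambda).\tag{10}$$
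By (7), $m(\Lambda)=Q_\lambda(\beta)=2$. The corresponding eigenvalue of $D_\lambda^2$ is $f(\beta)$.

Now choose $\beta\in\Pi_n$ with $f(\beta)=\gamma^2$. If $n_\beta>2$, we have just shown that $\gamma^2$ is an eigenvalue. If $n_\beta\le2$, then $\gamma^2=d(\beta)\ge c(\lambda)^2$, so $\gamma^2$ is in the spectrum by (6). By the symmetry of the spectrum, $\gamma$ is the smallest positive point of $\operatorname{Spec}D_\lambda$.

By the equality case of Lemma 6, $\ker(D_\lambda^2-\gamma^2)$ consists of exactly two copies of each representation listed in (b). These representations are pairwise inequivalent, since their parameters are distinct and lie in one open chamber. As $\dim X$ is even, the chirality operator is defined. It commutes with $G$ and exchanges $\ker(D_\lambda-\gamma)$ with $\ker(D_\lambda+\gamma)$. So each of these spaces contains one copy. ∎

### Proof of (c)

By hypothesis, the open ball of radius $c(\lambda)$ about $\lambda$ lies in the Weyl chamber of $\lambda$. By (8), every candidate with $|\lambda|^2-|\Lambda|^2<c(\lambda)^2$ lies in this ball, and so is $\mathfrak k$-dominant.

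For eigenvalues below $c(\lambda)^2$, only $w=1$ can therefore contribute to the second sum in (7). In this range, $m(\Lambda)>0$ exactly when $\Lambda$ is strictly $\Psi(\lambda)$-dominant and $\lambda-\Lambda\in\mathbb N\Psi_n(\lambda)$. Together with (6), this proves (c). ∎

## 6. Proof of Theorem A

Suppose $X$ is not a product of the stated form. By [GS], $D$ has no eigenvalues. Hence $c(\rho_{\mathfrak k})=0$, by (9) in equal rank and by definition otherwise. Theorem B(a) gives the assertion.

For a product of the stated form, [GS] shows that $0$ is the only eigenvalue. By Theorem B(a), it remains to compute $c(\rho_{\mathfrak k})$. This is the minimum of its values on the factors.

On $X_{p,q}$, in the usual coordinates,
$$\rho_{\mathfrak k}=\Big(\tfrac{p-1}2,\tfrac{p-3}2,\dots,\tfrac{1-p}2;\ \tfrac{q-1}2,\tfrac{q-3}2,\dots,\tfrac{1-q}2\Big).$$
The numbers $2\langle\rho_{\mathfrak k},\beta\rangle/|\beta|^2$ for $\beta\in R_n$ are, up to sign, the differences between an entry of the first block and an entry of the second. Since $p+q$ is odd, one block consists of integers and contains $0$. The other lies in $\frac12+\mathbb Z$ and contains $\frac12$. The smallest absolute difference is thus $\frac12$. All roots have the same length, so $c(\rho_{\mathfrak k})=|\beta|/4$.

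If the metric is $t$ times the Killing form, then $|\beta|^2=1/(t(p+q))$, and the scalar curvature is $s=-\dim X_{p,q}/(2t)=-pq/t$. Hence $|\beta|^2=|s|/(pq(p+q))$. ∎

For $\mathbb CH^n$ with holomorphic sectional curvature $-4$, we have $s=-4n(n+1)$. For even $n$ this gives $c=\frac12$, in agreement with [CP].

## 7. Further consequences

### The gap above the ground state

**Corollary 7.** *Let $E$ be irreducible.*

(i) *If $E$ is not the lowest $K$-type of a discrete series representation, then $\operatorname{Spec}\Delta_E=\operatorname{Spec}_{ac}\Delta_E$.*

(ii) *Suppose $E$ is the lowest $K$-type of $\pi_\lambda$, with $\lambda$ $\mathfrak k$-dominant, and put $e_0=|\rho|^2-|\lambda|^2$. Then the two smallest points of $\operatorname{Spec}\Delta_E$ are $e_0$ and $e_0+\gamma(\lambda)^2$, and*
$$\operatorname{Spec}_{ac}\Delta_E=[e_0+c(\lambda)^2,\infty).$$

Part (i) is also a consequence of [V]; part (ii) is the new case.

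*Proof.* (i) By Lemma 4, a minimizer of $F_E$ on $i\mathfrak k$ must have $\mathfrak a\ne0$. So it lies in $\mathcal C$, and Theorem C applies.

(ii) The highest weight of $E$ is $\tau=(\lambda-\rho_{\mathfrak k})+\rho_n(\lambda)$. The weight $\rho_n(\lambda)$ is a highest weight of $S$ [P, Lemma 2.2], so $E\subset S\otimes V_\lambda$. By (3), $\Delta_E-e_0$ is a direct summand of $D_\lambda^2$. Theorem B then gives all the required lower bounds. Also $e_0$ is an eigenvalue, since $E$ occurs in $\pi_\lambda$.

By Lemma 5, choose $\beta\in\Pi_n$ with $d(\beta)=c(\lambda)^2$. The point $Y=\lambda-\frac12n_\beta\beta$ lies in $\mathcal C$ and in the closed chamber of $\lambda$. Hence
$$\varphi_E(Y)=\langle\tau+\rho_{\mathfrak k}-\rho_n(\lambda),Y\rangle=\langle\lambda,Y\rangle,$$
so $F_E(Y)=e_0+c(\lambda)^2$. Theorem C now gives the absolutely continuous spectrum. This also finishes the proof if $\gamma(\lambda)=c(\lambda)$.

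Otherwise $\gamma(\lambda)^2=f(\beta)$ for some $\beta\in\Pi_n$ with $n_\beta>2$. Put $\nu=\tau+\rho_{\mathfrak k}$. By (4), the multiplicity of $E$ in $\pi_{\lambda-\beta}$ is
$$\sum_{w\in W_K}\operatorname{sgn}(w)P_\lambda\big(\beta-(\nu-w\nu)\big).$$
As in (10), only $w=1$ contributes, and the sum is $1$. So $e_0+\gamma(\lambda)^2$ is an eigenvalue. ∎

In case (ii), [SST] prove
$$\operatorname{Tr}_Ge^{-t\Delta_E/2}=\alpha_0e^{-te_0/2}\big(1+O(e^{-\epsilon_0t})\big)$$
for some $\epsilon_0>0$. This trace is the Laplace transform of a positive measure whose support is the spectrum. By Corollary 7, the optimal rate is $\epsilon_0=\gamma(\lambda)^2/2$.

### Differential forms

By Kuga's lemma [BW, Chapter II], the Hodge Laplacian on $j$-forms is $\Delta_E$ for $E=\bigwedge^j\mathfrak p_{\mathbb C}$. Here $h_E(Y)$ is the sum of the $j$ largest eigenvalues of $\operatorname{ad}Y$ on $\mathfrak p_{\mathbb C}$. There is an eigenvalue only when $\operatorname{rk}G=\operatorname{rk}K$ and $2j=\dim X$, and then the point spectrum is $\{0\}$ [O, Proposition 1.2]. So Theorem C gives the whole spectrum in every degree.

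**Corollary 8.** *If $\operatorname{rk}G=\operatorname{rk}K$, the Hodge Laplacian in the middle degree has spectrum*
$$\{0\}\cup\Big[\tfrac14\min_{\beta\in R_n}|\beta|^2,\ \infty\Big).$$

*Proof.* Here $h_E=2r_{\mathfrak p}$. So on $i\mathfrak t$ we have $\varphi_E(Y)=\max_w\langle w\rho,Y\rangle$, with $w$ running over the Weyl group of $\mathfrak g_{\mathbb C}$. Thus $F_E(Y)=\min_w|Y-w\rho|^2$. By (1),
$$\min_{\mathcal C}F_E=\min_{w,\ \beta\in R_n}\frac{\langle w\rho,\beta\rangle^2}{|\beta|^2}.$$
The number $2\langle w\rho,\beta\rangle/|\beta|^2$ is a nonzero integer. It equals $1$ when $w^{-1}\beta$ is simple, and such a $w$ exists for each $\beta$. ∎
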